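\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\nmd}{\mathrm{nmd}}

\title{Noncrossing presentations and transversal positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
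\maketitle

\begin{abstract}
\noindent
We prove that a transversal matroid without coloops is a positroid if and only if its maximal presentation is noncrossing. This turns a sufficient condition of Marcott into a characterization. It also gives polynomial time tests for whether a transversal matroid is a positroid and whether a positroid is transversal. Marcott conjectured that every transversal positroid has a noncrossing \emph{minimal} presentation, and Machacek and Nasr found counterexamples. We show that the conjecture holds for rank $k$ matroids on $n$ elements exactly when $k \leq 3$ or $n-k \leq 4$. On the geometric side, the basis shape locus of a noncrossing presentation contains the entire positroid cell, not just a dense part of it. For an arbitrary transversal matroid, the closure of the locus is an irreducible component of the matroid variety, but need not be the largest one.
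\end{abstract}

\section{Introduction}

By a \textit{set system} we mean a family $\calS = \{S_1, \dots, S_k\}$ of subsets of $[n]$, with repeats allowed, which has a transversal. The transversals are the bases of a rank $k$ matroid $\calB(\calS)$, and $\calS$ is a \textit{presentation} of this matroid. Following Marcott \cite{marcott}, the \textit{basis shape locus} $L(\calS) \subseteq \Gr(k,n)$ consists of the $k$-planes in $\rr^{[n]}$ having a basis whose $i^{th}$ vector has support exactly $S_i$. We arrange $[n]$ around a circle and ask how $\calB(\calS)$ and $L(\calS)$ relate to the positive Grassmannian.

\begin{definition} \label{def:crossing}
A \textit{gap} of a nonempty set $T \subseteq [n]$ is a maximal nonempty cyclic interval disjoint from $T$. A set $S$ \textit{crosses} $T$ if it meets at least two gaps of $T$. Equivalently, there are distinct $a,b,c,d$ in cyclic order with $a, c \in S \setminus T$ and $b, d \in T$. A family of nonempty sets is \textit{noncrossing} if no member crosses another.
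\end{definition}

For minimal presentations this agrees with the definition in \cite{marcott}; see Remark \ref{rem:definitions}. Theorem 6.3 in \cite{marcott} says that a matroid with a noncrossing minimal presentation is a positroid. Marcott conjectured the converse. Machacek and Nasr \cite{machacek} confirmed it in rank two but disproved it in general, using sparse paving positroids. This leaves their Problem 1.1, to determine when a transversal matroid is a positroid.

Theorem \ref{thm:main} solves this problem. A transversal matroid is a positroid if and only if it has \emph{some} noncrossing presentation. If it has no coloops, this happens if and only if its unique \emph{maximal} presentation is noncrossing. The criteria for general matroids in \cite{ardila, bonin:positroids} range over all circuits or all connected flats, while this one compares $k$ sets in pairs. Corollary \ref{cor:algorithm} deduces a polynomial time test, even when the order on the ground set is not given. Corollary \ref{cor:reverse} decides in polynomial time whether a positroid is transversal, as asked in Problem 1.2 in \cite{machacek}.

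\begin{example} \label{ex:nine}
Let $n = 9$, and let $\calA$ consist of
\begin{displaymath}
A_1 = 4567, \qquad A_2 = 12345, \qquad A_3 = 67891, \qquad A_4 = 345678.
\end{displaymath}
No set crosses a cyclic interval, so $\calB(\calA)$ is a positroid. We will see that each of its minimal presentations arises by deleting one element $x \in \{4,5,6,7\}$ from $A_4$. The resulting set has gaps $\{9,1,2\}$ and $\{x\}$. It is crossed by $A_2$ if $x \leq 5$ and by $A_3$ if $x \geq 6$.
\end{example}

Theorem \ref{thm:range} shows that this example is extremal in both rank and corank. Marcott's conjecture is true for rank $k$ matroids on $[n]$ if and only if $k \leq 3$ or $n - k \leq 4$.

The main geometric result of \cite{marcott}, Theorem 5.1, says that $\overline{L(\calS)}$ is the positroid variety of $\calB(\calS)$ whenever $\calB(\calS)$ is a positroid. We extend it in two directions. Theorem \ref{thm:component} shows that for every $\calS$, the variety $\overline{L(\calS)}$ is an irreducible component of the closure of the realization space of $\calB(\calS)$. Example \ref{ex:k4} shows that there can be another component of larger dimension. Theorem \ref{thm:cell} removes the closure: if $\calS$ is noncrossing, then \emph{every} point of the positroid cell lies in $L(\calS)$. Section \ref{sec:wilson} applies this to the Wilson loop diagrams of $\calN = 4$ SYM theory.

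\section{Background and notation}

\subsection{Matroids}

We use \cite{oxley} for standard facts about matroids. The rank functions of a matroid $\calB$ and its dual $\calB^{\ast}$ are $\rk$ and $\rk^{\ast}$. A set is a flat of $\calB^{\ast}$ if and only if its complement is a union of circuits of $\calB$. Two distinct elements of a connected matroid lie in a common circuit and in a common cocircuit. The cocircuits of $\calB / F$ are the cocircuits of $\calB$ disjoint from $F$.

Let $V_{\calB} \subseteq \Gr(k,n)$ be the set of points representing $\calB$. Closures are taken in the Zariski topology. For $V \in \Gr(k,n)$ and $T \subseteq [n]$, set
\begin{displaymath}
V(T) = \{\mathbf{v} \in V : \mathrm{supp}(\mathbf{v}) \subseteq T\}.
\end{displaymath}
If $V \in V_{\calB}$, then $\dim V(T) = k - \rk([n] \setminus T)$. We write $[p,q]$ for the cyclic interval from $p$ to $q$, and count $[n]$ as a cyclic interval. Subsets of $[n]$ inherit its order.

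\subsection{Positroids}

Let $\Gr_{\geq 0}(k,n)$ be the set of points whose nonzero Pl\"ucker coordinates all have one sign. A matroid $\calB$ is a \textit{positroid} if $V_{\calB}^{+} = V_{\calB} \cap \Gr_{\geq 0}(k,n)$ is nonempty, and then $V_{\calB}^{+}$ is its \textit{positroid cell}. A positroid is determined by the ranks of its cyclic intervals, and its cell is dense in the irreducible variety $\overline{V_{\calB}}$ \cite{knutson, postnikov}. Minors of positroids are positroids. The next criterion combines a theorem of da Silva with one of Ardila, Rinc\'on, and Williams.

\begin{theorem}[Theorems 5.1 and 5.2 in \cite{ardila}] \label{thm:dasilva}
A matroid on $[n]$ is a positroid if and only if no circuit crosses a cocircuit disjoint from it.
\end{theorem}

In particular, inserting or deleting loops and coloops has no effect on being a positroid.

Let $V$ be the row span of a rank $k$ matrix with columns $z_1, \dots, z_n \in \rr^k$. Let $I_a$ be the lexicographically first basis of its matroid in the order $a, a+1, \dots, a-1$. Define $\tau_a \in \rr^k$ by $\langle \tau_a, z_b \rangle = \delta_{ab}$ for all $b \in I_a$. The matrix with columns $\tau_1, \dots, \tau_n$ is the \textit{twist} of Muller and Speyer. We need the following consequence of their main theorem.

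\begin{theorem}[\cite{muller}; see also Section 9 in \cite{galashin}] \label{thm:twist}
If $V \in V_{\calB}^{+}$, then the row span of the twist is also in $V_{\calB}^{+}$. In particular, $\tau_1, \dots, \tau_n$ represent $\calB$.
\end{theorem}

\subsection{Transversal matroids}

In this subsection, $\calS$ is a presentation of $\calB$. Presentations are ordered by setwise containment, up to reindexing. Each $[n] \setminus S_j$ is a flat of $\calB$. A subfamily of $\calS$ may be replaced by any other presentation of the matroid it presents without changing $\calB$. For instance, $m$ copies of a set $\{a_1, \dots, a_{m+\rho}\}$ may be replaced by the $m$ \textit{windows} $\{a_t, \dots, a_{t+\rho}\}$, since both families present a uniform matroid.

\begin{theorem}[See \cite{bondy, bondywelsh, bonin:notes}] \label{thm:facts}
The following hold.
\begin{itemize}
\item[(i)] If $F$ is a union of circuits, then exactly $\rk(F)$ sets in $\calS$ meet $F$.
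\item[(ii)] Let $A_j$ consist of $S_j$ and the coloops of $\calB \setminus S_j$. Then $\calA = \{A_1, \dots, A_k\}$ is the unique maximal presentation of $\calB$.
\item[(iii)] $\calS$ is minimal if and only if every $S_j$ is a cocircuit.
\end{itemize}
\end{theorem}

We keep the notation $A_j$ throughout. It is the closure of $S_j$ in $\calB^{\ast}$, so its complement is a union of circuits. The next three lemmas are standard, and we include their short proofs.

\begin{lemma} \label{lem:components}
Let $F$ be a union of circuits. No set in $\calS$ meets two connected components of $\calB|_F$, and the sets disjoint from $F$ present $\calB / F$.
\end{lemma}

\begin{proof}
Each component $K$ is a union of circuits, so it meets $\rk(K)$ sets. These ranks sum to $\rk(F)$, the number of sets meeting $F$. So, no set is counted twice. Any matching of a basis $Y$ of $F$ uses all the sets meeting $F$. Hence, for $X \subseteq [n] \setminus F$, the set $X \cup Y$ is a transversal of $\calS$ if and only if $X$ is a transversal of the remaining sets.
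\end{proof}

\begin{lemma} \label{lem:removal}
Let $x \in S_j$, and let $\calB'$ be the matroid on $[n]$ presented by the other $k-1$ sets. If $x$ is not in the closure of $[n] \setminus S_j$ in $\calB'$, then deleting $x$ from $S_j$ does not change $\calB$. This applies if $x$ lies in a set $T$ which occurs $m$ times among the other sets and $|T \setminus S_j| < m$.
\end{lemma}

\begin{proof}
Let $B$ be a transversal with $x$ matched to $S_j$. Then $B \setminus x$ is a basis of $\calB'$. By hypothesis, the unique circuit of $\calB'$ in $B$ contains some $y \in S_j \setminus x$. So, $B \setminus y$ is a basis of $\calB'$, and we may match $y$ to $S_j$ instead. For the last claim, any matching of a subset of $[n] \setminus S_j$ leaves a copy of $T$ free for $x$.
\end{proof}

Let $\nu_{\calS}(X)$ be the number of $i$ with $S_i \subseteq X$, and set
\begin{displaymath}
\rho_j = \rk^{\ast}(A_j) = \rk^{\ast}(S_j), \qquad d(\calB) = \sum_{j=1}^k \rho_j, \qquad \nmd(\calS) = \sum_{j=1}^k (|S_j| - 1).
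\end{displaymath}

\begin{lemma} \label{lem:sizes}
For all $X \subseteq [n]$,
\begin{equation} \label{eqn:dual_rank}
\rk^{\ast}(X) \leq |X| - \nu_{\calS}(X),
\end{equation}
with equality if $X$ is a flat of $\calB^{\ast}$. Moreover, $|S_j| \geq \rho_j + 1$, with equality for all $j$ if and only if $\calS$ is minimal. So, $\nmd(\calS) \geq d(\calB)$, with equality exactly for minimal presentations, and no set in a minimal presentation contains another.
\end{lemma}

\begin{proof}
We have $\rk^{\ast}(X) = |X| - k + \rk([n] \setminus X)$, and exactly $k - \nu_{\calS}(X)$ sets meet $[n] \setminus X$. This gives (\ref{eqn:dual_rank}), and Theorem \ref{thm:facts}(i) gives the case of equality. Taking $X = S_j$ gives $\rho_j \leq |S_j| - \nu_{\calS}(S_j) \leq |S_j| - 1$. Finally, $\rho_j = |S_j| - 1$ if and only if the flat $[n] \setminus S_j$ has rank $k-1$, that is, $S_j$ is a cocircuit.
\end{proof}

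\section{Basis shape loci and realization spaces} \label{sec:loci}

\begin{proposition} \label{prop:rado}
Let $\calB = \calB(\calS)$. A point $V \in V_{\calB}$ lies in $L(\calS)$ if and only if
\begin{equation} \label{eqn:rado}
\dim \sum_{j \in J} V(S_j) \geq |J| \quad \mbox{for all } J \subseteq [k].
\end{equation}
The set $L(\calS) \cap V_{\calB}$ is open in $V_{\calB}$ and dense in $L(\calS)$.
\end{proposition}

\begin{proof}
By Rado's theorem \cite{rado}, (\ref{eqn:rado}) holds if and only if there are linearly independent vectors $\mathbf{v}_j \in V(S_j)$. Since $[n] \setminus S_j$ is a flat, no coordinate in $S_j$ vanishes identically on $V(S_j)$. So, such vectors can be perturbed to have supports exactly $S_j$. This proves the first claim.

Each $V(S_j)$ has constant dimension on $V_{\calB}$, so these spaces form vector bundles and (\ref{eqn:rado}) is an open condition. For a generic matrix with row supports $\calS$, the nonzero maximal minors are those indexed by transversals. This gives density.
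\end{proof}

\begin{theorem} \label{thm:component}
For every set system $\calS$, $\overline{L(\calS)}$ is an irreducible component of $\overline{V_{\calB(\calS)}}$.
\end{theorem}

\begin{proof}
The locus $L(\calS)$ is the image of an open subset of an affine space, so $\overline{L(\calS)}$ is irreducible. By Proposition \ref{prop:rado}, it is the closure of a nonempty open subset of $V_{\calB(\calS)}$, which is itself open in $\overline{V_{\calB(\calS)}}$.
\end{proof}

Positroid varieties are irreducible, so this contains Theorem 5.1 in \cite{marcott}. For general transversal matroids, ``a component of'' cannot be improved to ``equal to.''

\begin{example} \label{ex:k4}
Replace each edge of $K_4$ by four parallel edges, and let $\calS$ consist of the seven bonds of this graph. So, $k = 7$ and $n = 24$. An edge lies in four bonds, two nonparallel edges together meet six, and a spanning tree meets all seven. By Hall's theorem, a set of seven edges is a basis of $\calB = \calB(\calS)$ if and only if it contains a spanning tree. Scaling rows shows that
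\begin{displaymath}
\dim L(\calS) \leq \nmd(\calS) = 4 \cdot 24 - 7 = 89.
\end{displaymath}

Now let $W \in \Gr(3,24)$ be obtained from the cut space of the graph by rescaling coordinates. The graphic matroid is connected, so these $W$ form a family of dimension $23$. The $7$-planes $V \supset W$ form a copy of $\Gr(4,21)$, of dimension $68$. For generic such $V$, the Pl\"ucker coordinate $\Delta_I(V)$ is nonzero exactly when $I$ has rank three in the matroid of $W$. So, $V \in V_{\calB}$. The complement of each $S_j$ has rank six in $\calB$, so $V(S_j)$ is a line and equals $W(S_j)$. These lines span $W$, so $V$ determines $W$. Thus, $\dim V_{\calB} \geq 23 + 68 = 91$.
\end{example}

\section{Which transversal matroids are positroids?} \label{sec:main}

\begin{theorem} \label{thm:main}
Let $\calB$ be a transversal matroid on $[n]$ without coloops, and let $\calS$ be any presentation of $\calB$. The following are equivalent:
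\begin{itemize}
\item[(i)] $\calB$ is a positroid.
\item[(ii)] The maximal presentation $\calA$ is noncrossing.
\item[(iii)] $\calB$ has a noncrossing presentation.
\item[(iv)] For all $i$ and $j$, the set $S_i \setminus A_j$ meets at most one gap of $S_j$.
\end{itemize}
Points (i) and (iii) remain equivalent when $\calB$ has coloops.
\end{theorem}

The proof that (iv) implies (i) adapts Marcott's proof of Theorem 6.3 in \cite{marcott}. The case of presentations by cyclic intervals goes back to Blum \cite{blum}, in the language of base-sortable matroids.

\begin{proof}
We first show that (i) implies (ii). Suppose $a,b,c,d$ are in cyclic order, with $a, c \in A_i \setminus A_j$ and $b, d \in A_j$. The set $F = [n] \setminus A_j$ is a union of circuits. By Lemma \ref{lem:components} for the presentation $\calA$, the elements $a$ and $c$ are in the same component of $\calB|_F$. So, they lie in a circuit $C \subseteq F$.

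By the same lemma, the sets of $\calA$ disjoint from $F$ present $\calB/F$. One of these is the entire ground set $A_j$. Since $\calB/F$ has no coloops, its ground set is a union of circuits. Applying the lemma to $\calB/F$ shows that $A_j$ meets only one component, so $\calB/F$ is connected. Hence, $b$ and $d$ lie in a cocircuit $D \subseteq A_j$ of $\calB$. The sets $C$ and $D$ are disjoint and cross, so $\calB$ is not a positroid by Theorem \ref{thm:dasilva}.

Next, we show that (iv) implies (i), allowing coloops. If $\calB$ is not a positroid, some circuit $C$ crosses a cocircuit $D$ disjoint from it. Choose $a, c \in C$ so that $D$ meets both open arcs between $a$ and $c$. The sets of $\calS$ disjoint from $C$ present $\calB/C$. If each of them lay in one of the two arcs, then $\calB/C$ would be a direct sum along these arcs, and its cocircuit $D$ could not meet both. So, some $S_j$ is disjoint from $C$ and has elements $b$ and $d$ in different arcs.

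The elements $b$ and $d$ now cut $C$ into two nonempty parts. Since $\calB|_C$ is connected, some $S_i$ contains an element of each part. These two elements are in different gaps of $S_j$. They lie in a circuit of $\calB \setminus S_j$, so they are not in $A_j$. Thus, (iv) fails.

Point (ii) implies (iii). It also implies (iv), since $S_i \subseteq A_i$ and each gap of $A_j$ lies in a gap of $S_j$. A noncrossing presentation satisfies the condition in (iv), so (iii) implies (i), with or without coloops. Finally, if a transversal positroid has coloops, delete them, apply (ii), and add one singleton for each coloop. Singletons take part in no crossings.
\end{proof}

\begin{remark} \label{rem:definitions}
The definition of crossing in \cite{marcott} also requires $b \notin S$. This makes no difference when $T \nsubseteq S$. Indeed, an element of $T \setminus S$ can replace whichever of $b, d$ is on its side of the chord $ac$, after which we may exchange $(a,b)$ with $(c,d)$. By Lemma \ref{lem:sizes}, the two definitions agree on minimal presentations. For nested sets the requirement must be dropped: the maximal presentation $\{1234, 13\}$ does not present a positroid.
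\end{remark}

\begin{corollary} \label{cor:algorithm}
A connected transversal matroid $\calB$ on $[n]$, $n \geq 2$, is a positroid if and only if every component of each of $\calB \setminus A_1, \dots, \calB \setminus A_k$ is a cyclic interval. Given any set system $\calS$, one can decide in polynomial time whether $\calB(\calS)$ is a positroid, and whether it is isomorphic to one.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:components}, $A_i$ meets at most one component of $\calB \setminus A_j$. So, if these components are cyclic intervals, $\calA$ is noncrossing.

Conversely, let $K$ be a component of $\calB \setminus A_j$. The matroid $\calB/K$ has no coloops and is presented by the sets of $\calA$ disjoint from $K$. By Lemma \ref{lem:components}, each of these sets lies in one component of $\calB/K$. Suppose $Y$ is a component other than the one containing $A_j$. Since $Y$ is disjoint from $A_j \cup K$, a set meeting $Y$ cannot meet $K$, so it is contained in $Y$. This disconnects $\calB$. Hence, $\calB|_K$ and $\calB/K$ are both connected. If $K$ is not a cyclic interval, then a circuit in $K$ crosses a cocircuit outside $K$, and $\calB$ is not a positroid.

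Ranks are computed by bipartite matching. So, the coloops, the components, and the sets $A_j$ can be found in polynomial time. To pass to a union of circuits, intersect each set with it and discard empty sets. After deleting coloops in this way, Theorem \ref{thm:main} decides the first question. By Theorem \ref{thm:dasilva}, the second may be decided one component at a time, placing the components in disjoint intervals. For a connected matroid, it asks for a cyclic order making at most $kn$ given sets into cyclic intervals. This is the circular ones problem, which is solvable in polynomial time \cite{booth}.
\end{proof}

Brualdi and Dinolt \cite{brualdi} recover a maximal presentation from the cyclic flats, of which there may be exponentially many. For positroids, Theorem \ref{thm:main} lets us avoid listing them.

\begin{corollary} \label{cor:reverse}
Given a rank oracle for a positroid $\calB$ on $[n]$, one can decide in polynomial time whether $\calB$ is transversal, and find a presentation if it is.
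\end{corollary}

\begin{proof}
Delete the coloops. Let $\calK$ be the list of cyclic intervals which are unions of circuits. Suppose first that $\calB$ is transversal, and set $F_j = [n] \setminus A_j$. No set of $\calA$ meets two gaps of $A_j$, so every circuit in $F_j$ lies in one gap. Hence, each gap of $A_j$ is in $\calK$.

Suppose $F_1, \dots, F_t$ are known, with $0 \leq t < k$. For a union $X$ of members of $\calK$, compute
\begin{displaymath}
R(X) = k - \rk(X) - |\{j \leq t : X \subseteq F_j\}|.
\end{displaymath}
By Theorem \ref{thm:facts}(i), this is the number of $j > t$ with $X \subseteq F_j$. Start with $X = \emptyset$, and enlarge $X$ by members of $\calK$ for as long as $R(X)$ can be kept positive. The final $X$ lies in some $F_j$ with $j > t$. It contains every gap of $A_j$ by maximality, so $X = F_j$. After $k$ rounds, we have found $\calA$.

For an arbitrary positroid, run the same $k$ rounds and take complements. Accept if the resulting family has a transversal, is noncrossing, and gives each cyclic interval the same rank as $\calB$ does. A transversal $\calB$ is accepted. Conversely, an accepted family presents a positroid by Theorem \ref{thm:main}, and the ranks of cyclic intervals identify this positroid with $\calB$.
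\end{proof}

\section{When is there a noncrossing minimal presentation?} \label{sec:minimal}

\begin{theorem} \label{thm:range}
Fix $k \leq n$. Every rank $k$ transversal positroid on $[n]$ has a noncrossing minimal presentation if and only if $k \leq 3$ or $n - k \leq 4$.
\end{theorem}

We treat small rank and small corank separately. A minimal presentation consists of a singleton for each coloop together with a minimal presentation of the rest of the matroid, and none of its sets contains a loop. So, loops and coloops may be inserted or deleted freely.

\begin{proposition} \label{prop:rank}
A transversal positroid of rank $k \leq 3$ has a noncrossing minimal presentation.
\end{proposition}

\begin{proof}
Assume there are no loops. Using Theorem \ref{thm:main}, choose a noncrossing presentation $\calS$ with $\nmd(\calS)$ as small as possible. Suppose $S_1$ is not a cocircuit, so $F = [n] \setminus S_1$ has rank at most $k - 2$. We use Lemma \ref{lem:removal} to find a smaller noncrossing presentation. Note that shrinking a set $T$ can only create crossings in which $T$ is the set being crossed.

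If $F$ is empty, delete any element of $S_2$ from $S_1$. The result is a cyclic interval, so no crossing is created. Otherwise, $k = 3$, $\rk(F) = 1$, and $F \subseteq S_2 \cup S_3$.

Suppose $F$ meets both $S_2$ and $S_3$. Since $\rk(F) = 1$, we have $F = \{y\}$ with $y \in S_2 \cap S_3$. One of these sets, say $S_2$, has another element. Since $S_1 = [n] \setminus y$ does not cross $S_2$, some cyclic neighbor $x$ of $y$ is in $S_2$. The pair $\{x,y\}$ is a transversal of $\{S_2, S_3\}$, so we may delete $x$ from $S_1$. Again, the result is a cyclic interval.

In the remaining case, we may assume $S_3 \subseteq S_1$. If there is some $x \in S_3 \setminus S_2$, delete it from $S_1$. If not, then $S_3 \subseteq S_2$, and we delete any one $x \in S_3$ from $S_1$ and then from $S_2$. Consider a set $S_j$ which was shrunk. The only element of $S_3$ outside $S_j \setminus x$ is $x$. The remaining set no longer contains $x$, if it ever did, so its elements outside $S_j \setminus x$ lie in one gap of $S_j$. Thus, nothing crosses $S_j \setminus x$.
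\end{proof}

\begin{proposition} \label{prop:corank}
A transversal positroid $\calB$ with $n - k \leq 4$ has a noncrossing minimal presentation.
\end{proposition}

\begin{proof}
We induct on $k$, and assume there are no loops or coloops. By Theorem \ref{thm:main}, $\calA$ is noncrossing. By Lemma \ref{lem:sizes}, it suffices to find a noncrossing presentation with $\nmd$ at most $d(\calB)$. If every $A_j$ is $[n]$, use the windows of $[n]$. Otherwise, $\rho = \min_j \rho_j$ is less than $n-k$.

Let $A \in \calA$ have $\rk^{\ast}(A) = \rho$. The sets of $\calA$ are flats of $\calB^{\ast}$, so any such set contained in $A$ equals $A$. By the equality case of (\ref{eqn:dual_rank}), $A$ occurs $m = |A| - \rho$ times in $\calA$. If $A \nsubseteq A_j$, then $A \cap A_j$ is a flat of $\calB^{\ast}$ of rank less than $\rho$, and it contains no set of $\calA$. So,
\begin{equation} \label{eqn:small_overlap}
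|A \cap A_j| = \rk^{\ast}(A \cap A_j) < \rho.
\end{equation}

\textit{Case 1: $\rho \leq 2$.} For each gap $G$ of $A$, let $D_G$ consist of the element of $A$ just before $G$ and, if $\rho = 2$, the element just after $G$. Let $E_G$ be the cyclic interval $G \cup D_G$. Each $A_j \neq A$ meets exactly one gap $G$. Set $A'_j = A_j \cap E_G$, and let $\calS_G$ be the family of these sets for a given $G$.

We claim that replacing each $A_j \neq A$ by $A'_j$ preserves $\calB$. If $A \subseteq A_j$, this deletes the $m$ elements of $A \setminus D_G$, which Lemma \ref{lem:removal} permits one at a time. If $A \nsubseteq A_j$, then $A'_j = A_j$. Otherwise, (\ref{eqn:small_overlap}) would force $\rho = 2$ and $A \cap A_j = \{y\}$ with $y \notin D_G$. Then $y$ and an element of $A_j \cap G$ would separate the two elements of $D_G$, and $A$ would cross $A_j$.

Each $\calS_G$ is thus a set system on $E_G$ with fewer than $k$ sets. It is noncrossing, being the restriction of a noncrossing family, so it presents a positroid. By Theorem \ref{thm:facts}(i), the $k-m$ sets $A_j \neq A$ can be matched into $[n] \setminus A$. So, $|\calS_G| \leq |G|$ for every $G$. Since
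\begin{displaymath}
n - k = \rho + \sum_G \left(|G| - |\calS_G|\right),
\end{displaymath}
we get $|E_G| - |\calS_G| \leq n - k \leq 4$. By induction, we may replace $\calS_G$ with a noncrossing minimal presentation $\calT_G$ on $E_G$. By Lemma \ref{lem:sizes},
\begin{displaymath}
\nmd(\calT_G) \leq \sum_j \left( |A'_j| - \nu_{\calS_G}(A'_j) \right) \leq \sum_j \left( |A_j| - \nu_{\calA}(A_j) \right) = \sum_j \rho_j,
\end{displaymath}
where the sums run over the $j$ for which $A_j$ meets $G$. For the second inequality, each $A_i \subseteq A_j$ other than $A$ gives a set $A'_i \subseteq A'_j$ in $\calS_G$, and if $A_j$ contains the $m$ copies of $A$, then $|A'_j| = |A_j| - m$.

Finally, replace the copies of $A$ by their windows. This yields a presentation of $\calB$ with $\nmd$ at most $d(\calB)$. There are no crossings among the windows or within one $\calT_G$. In any other pair of sets, one set $T$ lies in some $E_G$ and the other set $T'$ avoids $G$. The set $T \setminus T'$ lies in $E_G \setminus T'$, which is a cyclic interval disjoint from $T'$. The set $T' \setminus T$ lies in $[n] \setminus (G \cup T)$. This is the cyclic interval $[n] \setminus G$ with at most its endpoints removed, and it is disjoint from $T$. So, neither set crosses the other.

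\textit{Case 2: $\rho = 3$ and $n - k = 4$.} Every $A \in \calA$ other than $[n]$ has $\rk^{\ast}(A) = 3$. Its complement $F$ is a union of circuits with $|F| - \rk(F) = n - k - 3 = 1$, so $F$ is a circuit. Since no set meets two gaps of $A$, this circuit lies in one gap. So, $A$ is a cyclic interval. Replace the copies of each such $A$ by its subintervals of size four. By (\ref{eqn:small_overlap}), all the resulting intervals are distinct. So, $\calB$ is presented by $\beta$ copies of $[n]$ and the intervals $[z,z+3]$ for $z$ in some $Z \subseteq [n]$, where
\begin{displaymath}
|Z| = n - 4 - \beta \quad \mbox{and} \quad d(\calB) = 3|Z| + 4\beta.
\end{displaymath}

If $\beta = 0$, we are done. Otherwise, rotate $[n]$ so that $n \notin Z$, and let $b_1 < \cdots < b_{\beta+3}$ be the elements of $[n-1] \setminus Z$. Let $\calT$ consist of the intervals $[z,z+3]$ for $z \in Z$ and the $\beta$ sets
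\begin{displaymath}
T_b = \{1, 2, b+1, b+2, b+3\}, \qquad b \in \{b_2, \dots, b_{\beta+1}\}.
\end{displaymath}
Here, $2 \leq b \leq n-3$, and $\nmd(\calT) = d(\calB)$. The gaps of $T_b$ are $\{3, \dots, b\}$ and $\{b+4, \dots, n\}$, when these are nonempty. Each $T_{b'}$ meets at most one of them. The only cyclic interval of size four which could meet both is $\{n,1,2,3\}$, and $n \notin Z$. So, $\calT$ is noncrossing.

It remains to show that $\calT$ presents $\calB$. Label $[z,z+3]$ by $z$ and $T_b$ by $b$. A set with label $\ell$ contains $\ell+1$, $\ell+2$, and $\ell+3$, modulo $n$. The labels are the elements of $[n-1]$ other than $b_1$, $b_{\beta+2}$, and $b_{\beta+3}$. So, the $t^{th}$ smallest label is $t + \epsilon_t$, where $0 \leq \epsilon_1 \leq \cdots \leq \epsilon_k \leq 3$.

Fix $T_b$. It has position $s = b-1$, and $\epsilon_s = 1$. For $t < s$, the $t^{th}$ set contains $t+2$. For $t > s$, it contains $t+4$. Hence,
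\begin{displaymath}
[n] \setminus T_b = \{3, \dots, s+1\} \cup \{s+5, \dots, k+4\}
\end{displaymath}
is a transversal of the other $k-1$ sets. So, $\calT$ has a transversal and $[n] \setminus T_b$ is independent. By Theorem \ref{thm:facts}(ii), enlarging every $T_b$ to $[n]$ does not change $\calB(\calT)$. Thus, $\calB(\calT) = \calB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Propositions \ref{prop:rank} and \ref{prop:corank} give one direction. For the other, let $\calA$ be as in Example \ref{ex:nine}. The sets $129$, $2389$, $6789$, and $2345$ are circuits of $\calB(\calA)$. The complements of $A_1, \dots, A_4$ are
\begin{displaymath}
129 \cup 2389, \qquad 6789, \qquad 2345, \qquad 129.
\end{displaymath}
These are unions of circuits, so $\calA$ is the maximal presentation. The only containment among its sets is $A_1 \subset A_4$. So, Lemma \ref{lem:sizes} gives $(\rho_1, \dots, \rho_4) = (3,4,4,4)$, and every minimal presentation has the form $\{A_1, A_2, A_3, A_4 \setminus x\}$. Since $A_4 \setminus x$ cannot contain $A_1$, we have $x \in \{4,5,6,7\}$. As noted in Example \ref{ex:nine}, each choice gives a crossing. For any $k \geq 4$ and $n - k \geq 5$, add $k-4$ coloops and $n-k-5$ loops.
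\end{proof}

\begin{remark}
Example \ref{ex:nine} lies in the range $k \leq 4$, $n \leq 10$, for which \cite{marcott} reports an exhaustive verification of the conjecture. That report is therefore mistaken.

Proposition 6.6 in \cite{marcott}, which asserts the conjecture when all sets in a minimal presentation have one size, also fails. On $[13]$, take $[2,5]$, $[4,7]$, $[8,11]$, $[10,13]$, and two copies of $A = \{1,4,5,10,11\}$. This system is noncrossing. It is maximal, since the four gaps of $A$ and the sets $\{1,3,4,5,6\}$ and $\{1,9,10,11,12\}$ are circuits. By Lemma \ref{lem:sizes}, a minimal presentation consists of the four intervals and two different $4$-subsets of $A$. One of these subsets omits $4$, $5$, $10$, or $11$, and is crossed by $[4,7]$, $[2,5]$, $[10,13]$, or $[8,11]$ respectively.
\end{remark}

\section{Basis shape loci and positroid cells} \label{sec:cells}

\begin{theorem} \label{thm:cell}
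Let $\calS$ be a noncrossing presentation of $\calB$. Then, $V_{\calB}^{+} \subseteq L(\calS)$. If $\calS$ is also minimal, each $V \in V_{\calB}^{+}$ has exactly one basis of shape $\calS$, up to rescaling its vectors.
\end{theorem}

By Theorem \ref{thm:main}, the first statement applies to some presentation of every transversal positroid. The main step is the following proposition, in which $\calB$ need not be transversal.

\begin{proposition} \label{prop:constant}
Let $\calB$ be a positroid on $[n]$, and let $\calT$ be a noncrossing family of subsets of $[n]$. Then, $\dim \sum_{T \in \calT} V(T)$ is the same for all $V \in V_{\calB}^{+}$.
\end{proposition}

\begin{proof}
Suppose first that every $T \in \calT$ is a cyclic interval. Write $T = [p,q]$. For $a \in T$, let $Y_a = [a,p-1] \setminus a$. So, $Y_a$ consists of $[n] \setminus T$ and the elements of $T$ after $a$. Let $P(T)$ be the set of $a \in T$ which are not in the closure of $Y_a$. This set depends only on $\calB$ and $T$. Adding the elements of $T$ to $[n] \setminus T$ in reverse order shows that
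\begin{displaymath}
|P(T)| = k - \rk([n] \setminus T) = \dim V(T).
\end{displaymath}

In the notation of Theorem \ref{thm:twist}, let $\mathbf{u}_a = (\langle \tau_a, z_b \rangle)_{b \in [n]} \in V$. For $a \in P(T)$, the set $I_a \cap [a,p-1]$ is a basis of $[a,p-1]$, and $a$ is a coloop of this interval. So, $I_a \cap Y_a$ spans $Y_a$. Hence, $\mathbf{u}_a$ vanishes on $Y_a$ and has $a^{th}$ coordinate $1$. The vectors $\mathbf{u}_a$ for $a \in P(T)$ are thus triangular and lie in $V(T)$, so they form a basis of $V(T)$. The map $\tau \mapsto (\langle \tau, z_b \rangle)_b$ is an isomorphism from $\rr^k$ to $V$. So, Theorem \ref{thm:twist} gives
\begin{displaymath}
\dim \sum_{T \in \calT} V(T) = \rk \Big( \bigcup_{T \in \calT} P(T) \Big),
\end{displaymath}
which does not depend on $V$.

In general, we induct on $n$. Suppose $T_0 \in \calT$ has gaps $G_1, \dots, G_m$ with $m \geq 2$. Let $X_s = T_0 \cup G_s$, and let $\calT_s$ consist of the sets of $\calT$ contained in $X_s$. Since nothing crosses $T_0$, every set of $\calT$ is in some $\calT_s$. The projection of $V$ to the coordinates outside $T_0$ has kernel $V(T_0)$, and it sends $V(T)$ into $\rr^{G_s}$ for $T \in \calT_s$. So,
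\begin{equation} \label{eqn:split}
\dim \sum_{T \in \calT} V(T) = \dim V(T_0) + \sum_{s=1}^m \Big( \dim \sum_{T \in \calT_s} V(T) - \dim V(T_0) \Big).
\end{equation}

Fix $s$, and let $Y$ be a basis of $[n] \setminus X_s$. The subspace $W = V(X_s)$ of $\rr^{X_s}$ represents $\calB / ([n] \setminus X_s)$. Up to a common scalar, its Pl\"ucker coordinates are
\begin{displaymath}
\Delta_I(W) = \Delta_{I \cup Y}(V) \prod_{i \in I} (-1)^{|\{y \in Y : y > i\}|}.
\end{displaymath}
So, after negating some coordinates, $W$ lies in the positroid cell of this contraction. Negating coordinates does not affect the dimensions in question, and $V(T) = W(T)$ for $T \in \calT_s$. Since $|X_s| < n$, induction shows that every term on the right of (\ref{eqn:split}) is independent of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
By Theorem \ref{thm:main}, $\calB$ is a positroid, so $V_{\calB}^{+}$ is dense in $V_{\calB}$. By Proposition \ref{prop:rado}, some point of $V_{\calB}^{+}$ satisfies (\ref{eqn:rado}). Every subfamily of $\calS$ is noncrossing, so Proposition \ref{prop:constant} shows that all points of $V_{\calB}^{+}$ satisfy (\ref{eqn:rado}). Hence, they lie in $L(\calS)$. If $\calS$ is minimal, each $S_j$ is a cocircuit and each $V(S_j)$ is a line.
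\end{proof}

\begin{example}
The noncrossing hypothesis cannot be dropped, even when $\calB(\calS)$ is a positroid. The system $\calS = \{2356, 1346, 1245\}$ is a minimal presentation of the uniform matroid of rank three on $[6]$. Let $V$ be the positive point whose columns are the vertices of a regular hexagon, in homogeneous coordinates. The lines $V(S_j)$ correspond to the equations of the three long diagonals. These diagonals are concurrent, so (\ref{eqn:rado}) fails and $V \notin L(\calS)$.
\end{example}

\section{Wilson loops} \label{sec:wilson}

A \textit{propagator} joins two disjoint edges $\{i,i+1\}$ and $\{j,j+1\}$ of an $n$-gon, and its support is $\{i,i+1,j,j+1\}$. A collection of $k$ propagators is an \textit{admissible Wilson loop diagram} if they can be drawn inside the polygon without intersecting, and any $q \geq 1$ of their supports cover at least $q+3$ vertices. Agarwala and Marin-Amat \cite{agarwala:positroids} showed that the supports present a positroid. By Theorem 8.4 in \cite{marcott}, matrices with these row supports cover its cell up to a set of measure zero; see also \cite{agarwala:poles}. In fact, no point of the cell is missed.

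\begin{corollary}
Let $\calS$ be the family of supports of an admissible Wilson loop diagram. Every point of $V_{\calB(\calS)}^{+}$ is the row span of a matrix with row supports $\calS$, and this matrix is unique up to rescaling rows.
\end{corollary}

\begin{proof}
Let $S = \{i,i+1,j,j+1\}$ be in $\calS$. Any $q$ other supports cover at least $q$ vertices outside $S$. By Hall's theorem, the other $k-1$ sets can be matched into $[n] \setminus S$. So, $\calS$ has a transversal and $S$ is a cocircuit. Every other support lies in $[i,j+1]$ or in $[j,i+1]$, so it meets at most one gap of $S$. Thus, $\calS$ is minimal and noncrossing, and Theorem \ref{thm:cell} applies.
\end{proof}

\end{document}
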